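\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Fsym}{\mathrm{F}^{\mathrm{sym}}}
\newcommand{\Falg}{\mathrm{F}^{\mathrm{alg}}}

\title[Generic operads]{Generic operads \\ and \\ dissections of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert series of an operad with generic relations depends only on the
arities of its generators and relations. These generic series are shown to be
universal: the series of any quadratic algebra over $\Q$ can be recovered from
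one of them. As a consequence, generic operads, symmetric or not, can have
differentially transcendental series, contrary to expectations of Khoroshkin
and Piontkovski, and algebraicity of the generic series is undecidable. The
same holds for generic graded associative algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The subject of this article is the Hilbert series of an operad given by
finitely many generators and relations. For the nonsymmetric operads met in
combinatorics, this series is very often algebraic. A typical instance is the
work of Chapoton and Giraudo \cite{CG13}, who glue polygons to define an operad
of bicoloured noncrossing configurations, and find algebraic series for it and
for all its suboperads on two binary generators. One would like to know whether
algebraicity is the rule, or a feature of well-chosen examples.
\smallskip

Khoroshkin and Piontkovski \cite{KP15} proved that a nonsymmetric operad with a
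finite Gr\"obner basis has an algebraic series. They also stated, as informal
expectations \cite[Section 4]{KP15}, that the series of a \emph{generic}
finitely presented operad should be algebraic in the nonsymmetric case and
differentially algebraic in the symmetric case. Some hypothesis is needed: Qi,
Xu, Zhang and Zhao \cite{QXZZ20} gave finitely presented counterexamples, and
Piontkovski \cite{Pio17} proved undecidability results. These constructions use
specially chosen relations, so they do not settle the case of relations with
general coefficients.
\smallskip

We give the word generic its usual meaning: the arities of the generators and
relations are fixed, and the coefficients of the relations are algebraically
independent. For graded associative algebras with generators of arbitrary
degrees, generic presentations were studied by Anick \cite{Ani87}; see
\cite{FL17} for a survey. Special algebras with irrational series go back to
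Shearer \cite{She80}. To our knowledge, no generic one was known.
\smallskip

Our main result is that genericity does not tame Hilbert series. From any
quadratic algebra $B$ with rational coefficients and Hilbert series $H_B$, we
compute lists of arities for which the generic nonsymmetric operad and the
generic symmetric operad both have the series
\begin{equation*}
  \frac{d}{dt}\,
  \frac{p_1+p_2\,H_B(\lambda t^N)}{p_3+p_4\,H_B(\lambda t^N)},
  \qquad p_i\in\Q[t],\quad p_1p_4\neq p_2p_3,
\end{equation*}
where $\lambda$ and $N$ are positive integers (Theorems \ref{thm:ns} and
\ref{thm:sym}). We also obtain a generic associative algebra with the growth of
$B$, and a generic nonsymmetric operad with the growth of $B$ up to a linear
factor (Theorems \ref{thm:alg} and \ref{thm:growth}).
\smallskip

It follows that both expectations fail in this sense, the nonsymmetric one even
for operads of polynomial growth. Moreover, no algorithm can tell from the
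arities whether the generic series is rational, algebraic or differentially
algebraic (Theorems \ref{thm:counter} and \ref{thm:undec}). All these series
are attained on a Zariski open dense set of presentations. Our generators have
many different arities, and we prove nothing about the case where they all have
the same arity.
\smallskip

As in \cite{CG13}, we compute with glued polygons and reduce an uncoloured
operad to a simpler coloured object. Here the colours have to be encoded in the
arities alone. The coefficients of $B$ are encoded in a two-dimensional
complex, a step close in spirit to the homological encoding of quantum
satisfiability by Crichigno and Kohler \cite{CK22}. The passage from
Diophantine equations to Hilbert series is an idea of Anick \cite{Ani85}.
\smallskip

Section \ref{sec:generic} defines generic series and explains how arities
simulate colours. Section \ref{sec:patterns} translates a quadratic algebra
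into a combinatorial model. Section \ref{sec:universal} realizes this model by
generic relations, and Section \ref{sec:consequences} draws the consequences.

\section{Generic operads and colours}\label{sec:generic}
We first fix our conventions. We then show that suitable generic relations
leave only the monomials that follow the paths of a prescribed directed graph.

\subsection{Generic presentations}
All vector spaces are over $\C$. The \emph{weight} of an operation is its arity
minus one, so weights add under composition.

\subsubsection{Types and generic series}
A \emph{type} $\tau$ consists of two finite lists of positive integers: the
weights of the generators and the weights of the relations. We use types in
three settings.
\begin{enumerate}
\item \emph{Nonsymmetric operads.} A relation of weight $a$ is an element of
the component $\Free(a+1)$ of the free operad. The Hilbert series of $P$ is
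$\sum\dim P(n)\,t^n$.
\item \emph{Symmetric operads.} The generators have no symmetry, and a relation
is a multilinear identity, that is, an element of
$\Free(a+1)\otimes\C[\mathfrak S_{a+1}]$. The Hilbert series is
$\sum\dim P(n)\,t^n/n!$.
\item \emph{Graded associative algebras.} Weights are degrees, and the Hilbert
series is the usual one.
\end{enumerate}
In each setting, the presentations of type $\tau$ form an affine space. The
dimension of a given component of the quotient is the corank of a matrix whose
entries are integral linear forms in the coordinates. It is thus minimal on a
nonempty Zariski open set defined over $\Q$. Hence all presentations with
algebraically independent coefficients have the same Hilbert series. We call it
the \emph{generic series}, and denote it by $\F_\tau$, $\Fsym_\tau$ or
$\Falg_\tau$ according to the setting. Since two nonempty open sets meet, a
series attained on a nonempty open set is the generic series.

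\subsubsection{Dissections}
A monomial of $\Free$ of weight $w\geq1$ is a planar tree. Dually, it is a
\emph{dissection} of a polygon with $w+2$ sides, one of which is the
\emph{base}. Noncrossing diagonals cut the polygon into \emph{cells}, and a cell
with $a+2$ sides is labelled by a generator of weight $a$. A set of cells is
\emph{connected} if it forms a subtree of the dual tree. In the symmetric
setting, the sides other than the base are also numbered.

Consider a dissection with one unlabelled cell having $a+2$ sides, called a
\emph{hole}. A relation of weight $a$ can be inserted in the hole, with its base
on the side that faces the base of the polygon. The elements so obtained span
the ideal generated by the relation.

To \emph{kill} the weight $a$ is to include $\dim\Free(a+1)$ relations of weight
$a$ in the type. In all three settings, on a nonempty open set, these relations
generate the whole component of weight $a$. We always work inside this open
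set. The effect is to discard the monomials that have a connected set of cells
of total weight $a$. For algebras, the cells are the letters of a word and the
connected sets are its factors.

\subsection{Colours from arities}\label{subsec:colours}
Let $L\geq6$. Let $Q$ be a finite directed graph whose vertices, thought of as
colours, are divided into \emph{layers} indexed by $\Z/L\Z$. We assume that
each arrow goes from a layer to the next. The layer of an arrow is that of its
source.

\subsubsection{Weights of the arrows}
Number the vertices $v_1,\dots,v_m$ and set
\begin{equation}
  \phi(v_k):=2(2L+1)^k,\qquad \Omega:=2(2L+1)^{m+1},\qquad
  \omega(u\to v):=\Omega+\phi(v)-\phi(u).
\end{equation}
The weights $\omega$ are even. A path of length $k$ from $u$ to $v$ has total
weight $k\Omega+\phi(v)-\phi(u)$, which differs from $k\Omega$ by less than
$\Omega/(2L+1)$.

\begin{Lemma}\label{lem:weights}
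Let $p$ be a path of length $k\leq L$ from $u$ to $v\neq u$. A multiset of
arrows has the weight of $p$ if and only if it is the set of arrows of a path
of length $k$ from $u$ to $v$.
\end{Lemma}
\begin{proof}
All these paths have the same weight. Conversely, suppose that a multiset of
size $k'$ has this weight. Then $|k'-k|<(k'+1)/(2L+1)$, which forces $k'=k$.
For a vertex $x$, let $c_x$ be its indegree minus its outdegree in the
multiset, minus the same quantity for $p$. We have $\sum c_x\phi(x)=0$ and
$|c_x|\leq2L$. A nonzero term of largest index would exceed all the others
together, so every $c_x$ vanishes. The multiset therefore splits into a path
from $u$ to $v$ and closed paths. The former is nonempty and the latter have
length at least $L$, so there is no closed path.
\end{proof}

\subsubsection{Strips}
Take the arrows of $Q$ as generators, with the weights $\omega$. A \emph{strip}
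is a dissection whose dual tree is a chain and whose labels, read from one end
of the chain, form a path of $Q$. Its cells are ordered along this path. Its
base may lie on any cell.

Suppose that some triples $(u,v,k)$ with $u\neq v$ and $k\leq L$ are given.
Call \emph{forbidden} all the paths of length $k$ from $u$ to $v$, for these
triples.

\begin{Lemma}\label{lem:strips}
Kill the weights of the forbidden paths, and the weights of the multisets of
two or three arrows that do not form a path. The remaining monomials of
positive weight are the strips with no forbidden subpath. For algebras, they
are the paths with no forbidden subpath, written forwards or backwards.
\end{Lemma}
\begin{proof}
In a remaining monomial, two adjacent cells form a path, so their layers differ
by one. A cell and two neighbours lying in the same layer would not form a
path. Hence each cell has at most one neighbour in the next layer and at most
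one in the previous layer, and the monomial is a strip. It has no forbidden
subpath.

Conversely, the connected sets of cells of a strip are its subpaths. By Lemma
\ref{lem:weights}, a subpath with the weight of a forbidden path is forbidden.
Suppose that a subpath of length $k'$ has the weight of a multiset of
$k\in\{2,3\}$ arrows. Then $|k'-k|<(k+1)/(2L+1)<1$, so $k'=k$. Lemma
\ref{lem:weights}, applied to the subpath, shows that the multiset forms a
path. The same proof applies to words.
\end{proof}

\section{Quadratic algebras and patterns}\label{sec:patterns}
Let $B=T(V)/(R)$, where $V\neq0$ has a finite basis $X$ and
$R\subseteq V\otimes V$ is spanned by tensors with rational coordinates. Write
$b_n:=\dim B_n$ and $H_B(t):=\sum b_nt^n$. The goal of this section is to
recover $H_B$ from a model with only two kinds of relations: some monomials
vanish, and the sum of all the letters of an alphabet vanishes.

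\subsection{Removing the coefficients}

\subsubsection{Relations of rank one}
Let $W:=V\oplus\C e$ and $E:=(W\otimes W)/R$. Consider the sets
\begin{equation}
\begin{split}
  \Lambda&:=X\cup\{e\}\cup\{x+e,\ x-e : x\in X\}\subset W,\\
  \Pi&:=(X\times X)\cup\{(e,e)\}\cup\{(x+e,\,x-e):x\in X\},
\end{split}
\end{equation}
and $J:=\Lambda\times\Lambda\times\{+,-\}$. For $j=(v,u,\pm)$, let $\ell_j$ be
the class of $v\otimes u$. These vectors span $E$. We say that $(v,u,+)$
\emph{excludes} $(v',u',-)$ when $(u,v')\in\Pi$. There are no other exclusions,
so no index excludes itself. We add an index $0$ that takes part in no
exclusion.

For $k\geq1$ and $i,j\in J\cup\{0\}$, let $C_k(i,j)$ be the quotient of
$E^{\otimes k}$ by all the tensors having
\begin{enumerate}
\item $\ell_{i'}\otimes\ell_{j'}$ in two consecutive positions, where $i'$
excludes $j'$;
\item or $\ell_{j'}$ in the first position, where $i$ excludes $j'$;
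\item or $\ell_{i'}$ in the last position, where $i'$ excludes $j$.
\end{enumerate}

\begin{Proposition}\label{prop:rankone}
There are nonempty subsets $I_i$ and $I'_j$ of $\{0,1\}$ such that, for all
$k\geq1$ and $i,j\in J\cup\{0\}$,
\begin{equation}
  \dim C_k(i,j)=\sum_{a\in I_i}\ \sum_{a'\in I'_j}b_{k-1+a+a'}.
\end{equation}
\end{Proposition}
\begin{proof}
Let $S\subseteq W\otimes W$ be spanned by the $u\otimes v$ with $(u,v)\in\Pi$.
It is also spanned by $V\otimes V$, $e\otimes e$ and the
$x\otimes e-e\otimes x$. Hence $(W\otimes W)/S\simeq V$, where both $x\otimes e$
and $e\otimes x$ correspond to $x$.

The quotient of $E^{\otimes k}$ by (1) is the quotient of $W^{\otimes2k}$ by $R$
in the positions $(2r-1,2r)$ and by $S$ in the positions $(2r,2r+1)$. Dividing
first by $S$, we obtain $W\otimes V^{\otimes(k-1)}\otimes W$ modulo $R$ in all
pairs of consecutive positions.

Conditions (2) and (3) divide the first factor $W$ by a subspace $U$ depending
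on $i$, and the last one by a subspace $U'$ depending on $j$. By the definition
of $\Pi$, each of them is $0$, $V$, or a line complementary to $V$. Write the
first factor as the sum of $V$ and a line, taking this line to be $U$ in the
third case. Do the same for the last factor. Since $R\subseteq V\otimes V$, the
quotient by (1) splits as $B_{k+1}\oplus B_k\oplus B_k\oplus B_{k-1}$. Dividing
by $U$ removes at most one of the two summands of the first factor, and
likewise for $U'$. The formula follows.
\end{proof}

\subsubsection{A simplicial complex}
\begin{Proposition}\label{prop:complex}
One can construct a finite two-dimensional simplicial complex $K$ with pairwise
disjoint triangles $\sigma_j$, $j\in J$, such that
\begin{enumerate}
\item the link of each vertex of each $\sigma_j$ is a cycle;
\item there is an isomorphism $H^2(K;\C)\to E$ sending the class of the cochain
dual to $\sigma_j$ to $\pm\ell_j$.
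\end{enumerate}
\end{Proposition}
\begin{proof}
The kernel of the surjection $\C^J\to E$ given by the $\ell_j$ is spanned by
finitely many integral vectors $(m_{rj})_{j\in J}$, $r=1,2,\dots$. Take a wedge
of loops $\gamma_r$. For each $j$, attach a disc along the word
$\gamma_1\gamma_1^{-1}\prod_r\gamma_r^{m_{rj}}$. The second cellular cohomology
group of this space is $E$, and the cochain dual to the $j$th disc has class
$\ell_j$.

Cut each loop into three edges. Inside each disc, draw a polygon with as many
sides as the boundary has edges. Triangulate the annulus between the two in
zigzag, and join the inner polygon to a new central vertex. This gives a
simplicial complex $K$. Let $\sigma_j$ be a triangle containing the centre of
the $j$th disc. It lies in the open disc, which gives disjointness and (1). A
simplicial $2$-cycle has constant multiplicity on each oriented disc, which
gives (2).
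\end{proof}

\subsection{Patterns}
Let $K_0$, $K_1$ and $K_2$ be the sets of vertices, edges and triangles of $K$.
Let $Y_d$ be the space spanned by symbols $[\kappa]$, $\kappa\in K_d$, subject
to the single relation $\sum_{\kappa\in K_d}[\kappa]=0$.

\subsubsection{The space of a pattern}
A \emph{pattern} $\pi$ is a finite sequence of \emph{sites}. Each site has a
\emph{dimension} in $\{0,1,2\}$, which increases by one modulo $3$ from a site
to the next. A site of dimension $d$ is either \emph{free} or \emph{frozen} at
some $\kappa\in K_d$.

A \emph{filling} of $\pi$ assigns to each site a simplex of its dimension,
namely the prescribed one if the site is frozen. A filling is \emph{bad} if
\begin{enumerate}
\item a vertex or an edge is followed by a simplex that does not contain it;
\item or $\sigma_i$ is followed three sites later by $\sigma_j$, where $i$
excludes $j$.
\end{enumerate}
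Each filling defines a tensor $\bigotimes[\kappa]$ in $\bigotimes Y_d$, where
the products run over the free sites. We denote by $Z(\pi)$ the quotient of
this space by the tensors of the bad fillings.

\subsubsection{Periods}
Cutting a pattern after each site of dimension $2$ divides it into
\emph{periods}. A period is \emph{pure} if it consists of three free sites. For
a period $\theta$ and $j\in J$, let $Z_j(\theta)\subseteq Z(\theta)$ be spanned
by the classes of the fillings that use $\sigma_j$.

\begin{Lemma}\label{lem:periods}
If $\theta$ is pure, there is an isomorphism $Z(\theta)\to E$ sending each
$Z_j(\theta)$ onto $\C\ell_j$. Otherwise, the sum of the $Z_j(\theta)$ is
direct.
\end{Lemma}
\begin{proof}
If $\theta$ is pure, $Z(\theta)$ is spanned by the flags
$\kappa_0\subset\kappa_1\subset\kappa_2$ of $K$. Its relations say that the sum
of the flags with two prescribed entries is zero. This is the second cohomology
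group of the barycentric subdivision of $K$, with simplices oriented by
increasing dimension. By Proposition \ref{prop:complex} it is $E$, and each of
the six flags of $\sigma_j$ has class $\pm\ell_j$.

Let $\theta$ be impure. We may assume that it has a site of dimension $2$,
since otherwise all the $Z_j(\theta)$ vanish. If a site is frozen at $\kappa$,
then $Z_j(\theta)=0$ unless $\kappa\subseteq\sigma_j$, and this holds for at
most one $j$. If $\theta$ is a single free site, the $[\sigma_j]$ are
independent in $Y_2$, because $K$ has other triangles.

There remains the case of two free sites, of dimensions $1$ and $2$. A linear
form on $Z(\theta)$ is then a function on the pairs $\kappa_1\subset\kappa_2$
whose sum vanishes when either entry is fixed. Turning around a vertex of
$\sigma_j$ with alternating signs gives such a function. It vanishes on
$Z_i(\theta)$ for $i\neq j$, and takes the values $1,-1,0$ on the three pairs
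that involve $\sigma_j$. Two vertices of $\sigma_j$ give two forms that are
independent on $Z_j(\theta)$, a space of dimension at most $2$. Hence the sum
is direct.
\end{proof}

\subsubsection{Generating series}
Suppose that each site is given a \emph{factor} in $\N[t]$. The factor may
depend only on the dimension of the site, on its state (free, or frozen at a
given simplex), and on whether it is first, last or inner. We assume that
\begin{enumerate}
\item an inner free site of dimension $d$ has factor $\lambda_dt^{w_d}$, with
$\lambda_d,w_d\geq1$;
\item the factors of the inner frozen sites have no constant term;
\item the factors of the first and last free sites are nonzero.
\end{enumerate}
Let $G$ be the sum, over the patterns $\pi$ with at least two sites, of
$\dim Z(\pi)$ times the product of the factors of the sites. Set
\begin{equation}
  z:=\lambda_0\lambda_1\lambda_2\,t^{w_0+w_1+w_2},\qquad h:=H_B(z).
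\end{equation}

\begin{Proposition}\label{prop:count}
There are $p_1,\dots,p_4\in\Q[t]$ with $p_1p_4\neq p_2p_3$ such that
\begin{equation}
  G=\frac{p_1+p_2h}{p_3+p_4h}.
\end{equation}
If all inner frozen sites have factor $0$, then $G=p+qh$, where
$p,q\in\Q[t,t^{-1}]$ and $q$ is nonzero with nonnegative coefficients.
\end{Proposition}
\begin{proof}
The space $Z(\pi)$ is the tensor product of the spaces of the periods of $\pi$,
modulo the $Z_i(\theta)\otimes Z_j(\theta')$, where $\theta'$ follows $\theta$
and $i$ excludes $j$. For an impure $\theta$, Lemma \ref{lem:periods} allows us
to choose $Z_0(\theta)$ with $Z(\theta)=\bigoplus_{j\in J\cup\{0\}}Z_j(\theta)$.
The relations respect these decompositions. So $Z(\pi)$ has one direct summand
for each choice of an index for each impure period.

This summand is the tensor product of the chosen $Z_j(\theta)$ and of one space
$C_k(i,j)$ for each maximal run of $k$ pure periods, where $i$ and $j$ are the
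indices chosen on either side of the run. We use two conventions here. Between
consecutive impure periods there is an empty run, and $C_0(i,j)$ is $0$ if $i$
excludes $j$ and $\C$ otherwise. A nonempty run that reaches an end of $\pi$
receives a new index $*$ on that side. This index behaves as $0$ for $k\geq1$,
and $C_0(i,j):=0$ if $i$ or $j$ is $*$.

Let $T$ be the matrix with entries $\sum_{k\geq0}\dim C_k(i,j)\,z^k$, for
$i,j\in J\cup\{0,*\}$. For $j\neq*$, sum $\dim Z_j(\theta)$ times the product of
the factors of $\theta$ over the impure periods $\theta$ that can be first in a
pattern with several periods. Call the result $\alpha_j$. Define $\mu_j$ and
$\beta_j$ in the same way with inner and last periods. Set $\mu_*:=0$. Let
$\alpha_*$ be the factor of a first free site of dimension $0$ divided by
$\lambda_0t^{w_0}$, and $\beta_*$ that of a last free site of dimension $2$
divided by $\lambda_2t^{w_2}$.

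View $\alpha$ as a row, $\beta$ as a column and $\mu$ as a diagonal matrix.
Only finitely many patterns have a single period. Hence, up to a polynomial,
$G$ is equal to
\begin{equation}\label{eq:transfer}
  \sum_{n\geq0}\alpha T(\mu T)^n\beta
  =-\det\begin{pmatrix}1-\mu T&\beta\\ \alpha T&0\end{pmatrix}
  \Big/\det(1-\mu T).
\end{equation}
The denominator has constant term $1$, since $\mu$ has no constant term. By
Proposition \ref{prop:rankone},
\begin{equation}
  T=T^0+h\,uv,\qquad u_i:=\sum_{a\in I_i}z^{-a},\qquad
  v_j:=\sum_{a\in I'_j}z^{1-a},
\end{equation}
where $u$ is a column, $v$ is a row, and the entries of $T^0$ are Laurent
polynomials. In both determinants, the matrix multiplying $h$ has rank at most
one. So both are of degree at most one in $h$, and $G$ has the required form.

Replacing $h$ by $h+z^2$ adds to $T$ the matrix $z^2uv$, whose entries lie in
$\N[t]$. This increases the left side of \eqref{eq:transfer}, coefficientwise,
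by at least $z^2(\alpha u)(v\beta)\neq0$. The fraction therefore depends on
$h$, which means that $p_1p_4\neq p_2p_3$.

Finally, an impure inner period contains a frozen site. Under the last
hypothesis we thus have $\mu=0$, and we can take $q=(\alpha u)(v\beta)$.
\end{proof}

\section{Universality of generic series}\label{sec:universal}
We now realize the spaces $Z(\pi)$ inside generic operads. The point is that a
single linear relation with nonzero coefficients becomes $\sum[\kappa]=0$ after
rescaling the basis, and that monomial relations are unaffected by this
rescaling.

\subsection{The construction}

\subsubsection{Two types}\label{subsubsec:types}
Let $s\in\{1,3\}$. The graph $Q$ is built on three vertices $o_d$,
$d\in\Z/3\Z$, and on the simplices of $K$. For each $\kappa\in K_d$, we add a
path from $o_d$ to $\kappa$ and a path from $\kappa$ to $o_{d+1}$, each of
length $s$ and with new inner vertices. We call these paths \emph{branches}.
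Section \ref{subsec:colours} applies with $L=6s$. The forbidden paths are
\begin{enumerate}
\item those of length $2s$ from a vertex or an edge of $K$ to a simplex that
does not contain it;
\item those of length $6s$ from $\sigma_i$ to $\sigma_j$, where $i$ excludes
$j$.
\end{enumerate}
Their endpoints are distinct, since no index excludes itself. Let $w_d$ be the
common weight of the paths of length $2s$ from $o_d$ to $o_{d+1}$.

The type $\tau_s(B)$ has the arrows of $Q$ as generators. It kills the weights
listed in Lemma \ref{lem:strips}, and it has three more relations
$\rho_0,\rho_1,\rho_2$, of weights $w_0,w_1,w_2$.

When $s=3$, it also has \emph{branch relations}. For a branch whose arrows have
weights $a_1,a_2,a_3$, let $a:=a_1+a_2+a_3$, which is even, and
\begin{equation}\label{eq:ck}
  \sum_kc_ky^k:=\prod_{i=1}^3\,(1+y+\dots+y^{a_i}).
\end{equation}
We include $c_{a/2}-1$ relations of weight $a$. Both types can be computed from
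the presentation of $B$.

\subsubsection{Skeletons}
Each diagonal of a strip separates two consecutive arrows, and so corresponds
to a vertex of $Q$. The diagonals that correspond to $o_0$, $o_1$ or $o_2$ cut
the strip into \emph{pieces}. A piece whose path goes from $o_d$ to $o_{d+1}$
is a \emph{slab} of dimension $d$. The other pieces are \emph{stubs}; they can
only occur at the two ends.

The \emph{skeleton} of the strip is its dissection into pieces, where a slab is
labelled only by its dimension and a stub by its path. The \emph{entry} of a
piece is the side shared with the previous piece, and its \emph{exit} is the
side shared with the next one, when these exist.

A \emph{refinement} of a piece is a way to turn it into a strip that agrees
with its label, with the entry on the first cell and the exit on the last cell.
The strips with a given skeleton are obtained by refining the pieces
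independently.

Fix a presentation of type $\tau_s(B)$, defining a nonsymmetric operad $P$. For
a stub, let $M$ be the span of its refinements. For a slab of dimension $d$ and
$\kappa\in K_d$, let $M_\kappa$ be the span of its refinements whose path visits
$\kappa$. When $s=3$, these spaces are taken modulo the branch relations: one
inserts such a relation in the region occupied by its branch, and keeps the
terms that are refinements. Finally, insert $\rho_d$ in the slab, and let
$m_\kappa\in M_\kappa$ be the sum of the terms that are refinements visiting
$\kappa$.

\begin{Lemma}\label{lem:skeleton}
The part of $P$ of positive weight is a direct sum of spaces $P_\Sigma$ indexed
by the skeletons. The space $P_\Sigma$ is the tensor product of the spaces $M$
of the stubs and of the spaces
\begin{equation}\label{eq:slab}
  \Bigl(\bigoplus_\kappa M_\kappa\Bigr)\Big/\,\C\sum_\kappa m_\kappa
\end{equation}
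of the slabs, modulo the classes of the strips with a forbidden subpath.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:strips}, we must divide the span of the strips by those with
a forbidden subpath, and by the insertions of the other relations in holes,
from which the terms that are not strips are deleted.

Insert $\rho_d$ in a hole. By Lemma \ref{lem:weights}, each of its terms uses
the arrows of a path of length $2s$ from $o_d$ to $o_{d+1}$. If no term gives a
strip, the insertion is zero. Otherwise the hole is a slab of this strip, and
the terms that give strips are exactly the refinements of this slab. The
insertion is then the tensor product of $\sum m_\kappa$ with refinements of the
other pieces, and all such tensors occur.

In the same way, a nonzero insertion of a branch relation takes place in the
region occupied by that branch, inside one piece. It is accounted for in the
definition of $M$ and $M_\kappa$.
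\end{proof}

\subsubsection{From skeletons to patterns}
A \emph{pattern of $\Sigma$} has one site for each slab, which may be free or
frozen at any simplex of its dimension. It also has one site for each stub
whose path visits a simplex, frozen at that simplex.

To cover the symmetric setting as well, we allow a slightly more general form
of \eqref{eq:slab}. Each slab comes with a space $A$ and linear maps
$\iota_\kappa:A\to M_\kappa$, and we divide by the image of
$\sum\iota_\kappa$. In \eqref{eq:slab}, $A=\C$ and $\iota_\kappa(1)=m_\kappa$.

\begin{Lemma}\label{lem:dimension}
Assume that all the $\iota_\kappa$ are injective. Then $\dim P_\Sigma$ is the
sum, over the patterns $\pi$ of $\Sigma$, of
\begin{equation}
  \dim Z(\pi)\prod_{\text{stubs}}\dim M\prod_{\text{free slabs}}\dim A
  \prod_{\text{slabs frozen at }\kappa}(\dim M_\kappa-\dim A).
\end{equation}
\end{Lemma}
\begin{proof}
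Choose a complement $M'_\kappa$ of $\iota_\kappa(A)$ in $M_\kappa$. The space of
the slab becomes $(Y_d\otimes A)\oplus\bigoplus_\kappa M'_\kappa$, and the image
of $M_\kappa$ in it is $([\kappa]\otimes A)\oplus M'_\kappa$. Expanding the
tensor product gives one summand for each pattern of $\Sigma$.

A strip has a forbidden subpath exactly when the simplices that it visits form
a bad filling. So we divide by the tensor products of the images of the
$M_\kappa$ and of the spaces $M$, taken along the bad fillings. These subspaces
split along the summands. In the summand of $\pi$, they give the relations that
define $Z(\pi)$, tensored with the spaces $M$, $A$ and $M'_\kappa$.
\end{proof}

\subsubsection{Counting skeletons}\label{subsubsec:rotation}
A skeleton of weight $w$ with at least two pieces is determined by its sequence
of labels, by the position of the exit relative to the entry in each inner
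piece, and by its base. An inner slab of dimension $d$ offers $w_d+1$
positions. No nontrivial rotation preserves an ordered chain of at least two
pieces, so there are exactly $w+2$ choices for the base.

Suppose that $\dim P_\Sigma$ does not depend on the base. Let $\widetilde G$ be
the sum of $t^w\dim P_\Sigma$ over these skeletons with the base forgotten.
Since weight $w$ means arity $w+1$, the Hilbert series of $P$ is then
\begin{equation}\label{eq:derivative}
  \frac{d}{dt}\bigl(t^2\widetilde G\bigr)+\text{a polynomial}.
\end{equation}

\subsection{Hilbert series}

\subsubsection{Nonsymmetric operads}
\begin{Theorem}\label{thm:ns}
Let $B$ be a quadratic algebra with rational coefficients and
$\tau:=\tau_1(B)$. There are integers $\lambda,N\geq1$ and polynomials
$p_1,\dots,p_4\in\Q[t]$ with $p_1p_4\neq p_2p_3$ such that
\begin{equation}
  \F_\tau=\frac{d}{dt}\,
  \frac{p_1+p_2\,H_B(\lambda t^N)}{p_3+p_4\,H_B(\lambda t^N)}.
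\end{equation}
This series is attained on a nonempty Zariski open set of presentations.
\end{Theorem}
\begin{proof}
Assume that no coefficient of $\rho_0,\rho_1,\rho_2$ vanishes. Consider a slab
of dimension $d$, a simplex $\kappa\in K_d$, and $a:=\omega(o_d\to\kappa)<w_d$.
A refinement visiting $\kappa$ amounts to a choice of $a+1$ consecutive sides,
among the $w_d+2$ sides of the slab, that contain the entry and avoid the exit.
Such a choice always exists. Hence $m_\kappa\neq0$, and Lemma
\ref{lem:dimension} applies with $A=\C$. In particular, $\dim P_\Sigma$ depends
neither on the coefficients nor on the base.

Since $s=1$, every stub visits a simplex, so the pieces are exactly the sites.
Summing over the positions of the exits shows that $\widetilde G$ is the series
$G$ of Proposition \ref{prop:count} for the following factors.
\begin{enumerate}
\item A free site has factor $(w_d+1)t^{w_d}$ if it is inner, and $t^{w_d}$
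otherwise.
\item An inner site frozen at $\kappa$ has factor
$\sum(\dim M_\kappa-1)t^{w_d}$, summed over the positions of the exit.
\item A first or last site frozen at $\kappa$ has factor
$(\dim M_\kappa-1)t^{w_d}+t^{w}$. The second term accounts for a stub, and $w$
is $\omega(\kappa\to o_{d+1})$ or $\omega(o_d\to\kappa)$ respectively.
\end{enumerate}
Multiplying by $t^2$ and adding a polynomial preserve the form of the fraction
in Proposition \ref{prop:count} and its nondegeneracy. We conclude by
\eqref{eq:derivative}, with $\lambda=\prod(w_d+1)$ and $N=\sum w_d$.
\end{proof}

\subsubsection{Symmetric operads}
\begin{Theorem}\label{thm:sym}
For $\tau:=\tau_1(B)$, one has $\Fsym_\tau=\F_\tau$. This series is attained on
a nonempty Zariski open set of symmetric presentations.
\end{Theorem}
\begin{proof}
The monomials are now strips with numbered sides. A relation may be inserted in
a hole after any permutation of the inputs of the hole. We therefore forget, in
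a skeleton, the order of the $w_d+1$ inputs of each slab. The space $M_\kappa$
of a slab becomes the direct sum, over the $(w_d+1)!$ orders, of the spaces
previously denoted by $M_\kappa$.

Let $A$ have these orders as a basis. Inserting $\rho_d$ according to an order,
and keeping the refinements that visit $\kappa$, defines
$\iota_\kappa:A\to M_\kappa$. The proof of Lemma \ref{lem:skeleton} is
unchanged, and gives the general form of \eqref{eq:slab}.

The map $\iota_\kappa$ depends linearly on $\rho_d$. Apart from this, it depends
only on $\kappa$ and on which sides of the slab are the entry and the exit. So
finitely many maps occur, and their injectivity is an open condition. By Lemma
\ref{lem:dimension}, the Hilbert series is constant on the open set where it
holds.

This set contains the nonsymmetric presentations used for Theorem
\ref{thm:ns}, viewed as symmetric ones. Indeed, for these, $\iota_\kappa$ sends
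each order to a nonzero vector in the summand indexed by that order. Such a
presentation defines the symmetrization of the nonsymmetric operad $P$, whose
component of arity $n$ has dimension $n!\dim P(n)$.
\end{proof}

\subsection{Growth}
The operads above have many frozen sites and many positions for the exits, and
this hides the growth of $B$. Both phenomena are absent for algebras. For
operads, the branch relations remove them.

\subsubsection{Associative algebras}
\begin{Theorem}\label{thm:alg}
For $\tau:=\tau_1(B)$, there are $N\geq1$ and $p,q\in\Q[t,t^{-1}]$, where $q$ is
nonzero with nonnegative coefficients, such that
\begin{equation}
  \Falg_\tau=p+q\,H_B(t^N).
\end{equation}
This series is attained on a nonempty Zariski open set of presentations.
\end{Theorem}
\begin{proof}
Lemmas \ref{lem:skeleton} and \ref{lem:dimension} hold for words, with the same
proofs. Assume again that no coefficient of the $\rho_d$ vanishes, so that all
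the $m_\kappa$ are nonzero. A skeleton with at least two pieces is now a
sequence of labels together with one of the two reading directions. For such a
skeleton, every $M_\kappa$ is a line, so a slab contributes $t^{w_d}$ if it is
free and $0$ if it is frozen. Up to a polynomial, the Hilbert series is thus
$2G$, where $\lambda_d=1$ and the inner frozen sites have factor $0$. The second
part of Proposition \ref{prop:count} applies.
\end{proof}

\subsubsection{Nonsymmetric operads}
\begin{Lemma}\label{lem:peak}
The numbers defined by \eqref{eq:ck} satisfy $c_k<c_{a/2}$ for $k\neq a/2$.
\end{Lemma}
\begin{proof}
As $c_k=c_{a-k}$, it is enough to show that $c_k>c_{k-1}$ for
$1\leq k\leq a/2$. The $a_i$ are within $\Omega/37$ of $\Omega$, so
$a_i\leq a/2\leq a_i+a_j$ for $i\neq j$. Expanding
$(1-y)^{-2}\prod(1-y^{a_i+1})$ then gives
\begin{equation}
  c_k-c_{k-1}=k+1-\sum_{i=1}^3\max(k-a_i,0).
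\end{equation}
The last sum is a convex function of $k$, equal to $k$ for $k=0$ and for
$k=a/2$. It is therefore at most $k$ in between.
\end{proof}

\begin{Theorem}\label{thm:growth}
For $\tau:=\tau_3(B)$, there are $N\geq1$ and $p,q\in\Q[t,t^{-1}]$, where $q$ is
nonzero with nonnegative coefficients, such that
\begin{equation}
  \F_\tau=\frac{d}{dt}\bigl(p+q\,H_B(t^N)\bigr).
\end{equation}
This series is attained on a nonempty Zariski open set of presentations.
\end{Theorem}
\begin{proof}
We impose two open dense conditions. First, the relations of each branch have
maximal rank when restricted to any set of monomials. The dimensions of the
spaces $M$ and $M_\kappa$ then depend neither on the coefficients nor on the
base. Second, $m_\kappa\neq0$ whenever $M_\kappa\neq0$. Once the branch
relations are fixed, this excludes finitely many proper subspaces of values of
each $\rho_d$.

Consider the region occupied by a branch of weight $a$. Suppose that it has an
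entry and an exit, with $k$ sides between them clockwise. Its $i$th cell shares
out $a_i$ sides between the two flanks, so the region has $c_k$ refinements. By
Lemma \ref{lem:peak}, the $c_{a/2}-1$ relations leave a line if the exit is
opposite to the entry, and zero otherwise. If the entry or the exit is missing,
there are at least $c_{a/2}$ refinements, and a nonzero space is left.

For a slab, $M_\kappa$ is the direct sum, over the positions of the diagonal
that corresponds to $\kappa$, of the tensor products of two such spaces. In an
inner slab, this diagonal must be opposite to the entry in the first branch and
to the exit in the second. Hence all the $M_\kappa$ are lines if the exit of
the slab is opposite to its entry. Otherwise they all vanish, and so does
$P_\Sigma$. In a first or last slab, all the $M_\kappa$ are nonzero.

We can now apply Lemma \ref{lem:dimension} to the skeletons whose inner slabs
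have opposite entry and exit. An inner free site has factor $t^{w_d}$, and an
inner frozen site has factor $0$. The first site comes from a slab with no
entry, from a stub that visits a simplex, or from a slab preceded by a stub
that visits no simplex. In the third case we include the contribution of the
stub in the factor of the site. These finitely many possibilities give a factor
in $\N[t]$, which contains the term $t^{w_d}$ if the site is free. The last
site is treated in the same way. Thus $\widetilde G$ differs from $G$ by a
polynomial, and the result follows from \eqref{eq:derivative} and the second
part of Proposition \ref{prop:count}.
\end{proof}

Explicitly, write $q=\sum q_kt^k$, and set $b_r:=0$ when $r\notin\N$. For all
large $n$, the generic operad of type $\tau_3(B)$ satisfies
\begin{equation}\label{eq:growth}
  \dim P(n)=(n+1)\sum_kq_k\,b_{(n+1-k)/N}.
\end{equation}

\section{Transcendence and undecidability}\label{sec:consequences}
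It remains to choose $B$. A formal Laurent series is \emph{differentially
algebraic} if it satisfies a nontrivial polynomial differential equation over
$\C[t]$, and \emph{differentially transcendental} otherwise. Differentially
algebraic series form a field, which contains the rational, algebraic and
D-finite series. A series whose derivative lies in this field lies in it too.

\subsection{A family of quadratic algebras}

\subsubsection{Diophantine equations}
The following algebras are variants of those of \cite{Ani85,FGL86}. Let
$D\in\Z[\nu_1,\dots,\nu_k]$ and $r:=k+3$. For $\nu\in\Z^r$, write
$|\nu|:=\sum\nu_i$ and
\begin{equation}
  \Delta(\nu):=D(\nu_1,\dots,\nu_k)^2+(\nu_{k+2}-\nu_{k+1}^2)^2
  +(|\nu|-2^{\nu_{k+2}})^2.
\end{equation}
Let $\mathcal M$ be the space of functions on $\Z^r$ with basis the products of
$1$, $2^{\nu_{k+2}}$ or $4^{\nu_{k+2}}$ by a monomial of degree at most
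$\max(4,2\deg D)$. It contains $\Delta$. The shift $\psi_i$ of the $i$th
variable by one acts on $\mathcal M$ by an invertible rational matrix. Let
$m:=\dim\mathcal M$, and let $\mathcal M_0$ be the hyperplane of the functions
that vanish at the origin.

The algebra $B_D$ is generated by $x_1,\dots,x_r$, $y$, $y'$ and the basis of
$\mathcal M$. Its relations are
\begin{equation}
\begin{gathered}
  gy=y'g=0,\qquad x_jx_i=0\ \ (i<j),\qquad ff'=0,\\
  fx_i=x_i\,\psi_i(f),\qquad y\Delta=0,\qquad f_0\,y'=0,
\end{gathered}
\end{equation}
for all generators $g$, all $f,f'\in\mathcal M$ and all $f_0\in\mathcal M_0$.

\begin{Proposition}\label{prop:BD}
The Hilbert series of $B_D$ is
\begin{equation}
  \frac{(1+t)^2+mt+mt^2}{(1-t)^r}+t^3\,\Gamma(t),\qquad
  \Gamma(t):=\sum_{\nu\in\N^r,\ \Delta(\nu)=0}t^{|\nu|}.
\end{equation}
\end{Proposition}
\begin{proof}
In a nonzero word, $y$ can only be the first letter and $y'$ only the last. The
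relations preserve the presence of these two letters, the number of letters
from $\mathcal M$, and the subword formed by the $x_i$. We fix these data.

A letter from $\mathcal M$ can be moved across the $x_i$ in both directions. So
the component vanishes if there are two such letters, or if the subword is not
of the form $x_1^{\nu_1}\cdots x_r^{\nu_r}$. With no letter from $\mathcal M$,
the component is a line. With one such letter, moving it to the right of the
$x_i$ identifies the component with a quotient of $\mathcal M$. We divide by
$\psi_1^{\nu_1}\cdots\psi_r^{\nu_r}(\Delta)\neq0$ if $y$ is present, and by
$\mathcal M_0$ if $y'$ is present. The dimension is thus $m$ with neither
letter, $m-1$ with $y$ alone, and $1$ with $y'$ alone. With both, it is $1$ if
$\Delta(\nu)=0$ and $0$ otherwise.
\end{proof}

If $D$ has no zero in $\N^k$, then $\Gamma=0$. Otherwise, every exponent of
$\Gamma$ has the form $2^{n^2}$, and this exponent occurs for all large $n$: take
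$\nu_{k+1}=n$ and $\nu_{k+2}=n^2$, and adjust $\nu_{k+3}$.

\subsubsection{Lacunary series}
The next statement is a classical gap theorem (see \cite{Ost20}). We recall its
short proof.

\begin{Lemma}\label{lem:gap}
A series $f=\sum_kf_kt^{n_k}$, with all $f_k\neq0$ and
$n_{k+1}/n_k\to\infty$, is differentially transcendental.
\end{Lemma}
\begin{proof}
Suppose that $\Phi(t,f,\dots,f^{(r)})=0$, where $\Phi\neq0$ has minimal degree
in its last $r+1$ variables. Let $g_0,\dots,g_r$ be the partial derivatives of
$\Phi$ in these variables, evaluated at $f$. By minimality, they are not all
zero. Let $c$ be the minimum of $\operatorname{ord}(g_i)-i$. Write
$f=u+\varepsilon$, where $u$ is the truncation of $f$ in degree $n_k$. Taylor's
formula gives
\begin{equation}
  \Phi(t,u,\dots,u^{(r)})=-\sum_ig_i\,\varepsilon^{(i)}
  +O\bigl(t^{2(n_{k+1}-r)}\bigr).
\end{equation}
The coefficient of $t^{n_{k+1}+c}$ in the sum is $f_{k+1}\chi(n_{k+1})$, where
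$\chi$ is a fixed nonzero combination of falling factorials. For large $k$, the
right side therefore has a nonzero term of degree $n_{k+1}+c$. But the left
side is a polynomial of degree $O(n_k)$, a contradiction.
\end{proof}

\subsection{Consequences for generic presentations}

\begin{Proposition}\label{prop:dichotomy}
Let $\tau:=\tau_1(B_D)$ and $\tau':=\tau_3(B_D)$. If $D$ has no zero in $\N^k$,
the series $\F_\tau$, $\Fsym_\tau$, $\Falg_\tau$ and $\F_{\tau'}$ are rational.
Otherwise, all four are differentially transcendental.
\end{Proposition}
\begin{proof}
In the first case $H_{B_D}$ is rational, and we apply Theorems \ref{thm:ns},
\ref{thm:sym}, \ref{thm:alg} and \ref{thm:growth}. In the second case, suppose
that one of the four series is differentially algebraic. Then so are its
antiderivatives. Since $p_1p_4\neq p_2p_3$ and $q\neq0$, the same theorems show
that $H_{B_D}(\lambda t^N)$ is differentially algebraic for some
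$\lambda,N\geq1$. By Proposition \ref{prop:BD}, so is $\Gamma(\lambda t^N)$.
This contradicts Lemma \ref{lem:gap}.
\end{proof}

\subsubsection{Transcendence}
\begin{Theorem}\label{thm:counter}
There exist a generic nonsymmetric operad, a generic symmetric operad and a
generic graded associative algebra, all finitely presented, whose Hilbert
series are differentially transcendental. The nonsymmetric operad and the
algebra can be chosen of polynomial growth.
\end{Theorem}
\begin{proof}
Take $D=\nu_1$ in Proposition \ref{prop:dichotomy}. The algebra $B_D$ has
polynomial growth by Proposition \ref{prop:BD}. By Theorems \ref{thm:alg} and
\ref{thm:growth}, so do the coefficients of $\Falg_\tau$ and $\F_{\tau'}$.
\end{proof}

\subsubsection{Undecidability}
\begin{Theorem}\label{thm:undec}
In each of the three settings, no algorithm decides from a type whether its
generic series is rational. The same holds for each of the properties of being
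algebraic, D-finite, or differentially algebraic.
\end{Theorem}
\begin{proof}
The type $\tau_1(B_D)$ can be computed from $D$. By Proposition
\ref{prop:dichotomy}, such an algorithm would decide whether an integral
polynomial has a zero in nonnegative integers. This is impossible by
Matiyasevich's theorem \cite{Mat70}.
\end{proof}

\subsubsection{Intermediate growth}
\begin{Theorem}
There exist a generic nonsymmetric operad and a generic graded associative
algebra, both finitely presented, whose growth is subexponential and not
bounded by any polynomial.
\end{Theorem}
\begin{proof}
Ko\c{c}ak \cite{Koc15} gives a quadratic algebra $B$ with rational coefficients
that has this property. Theorem \ref{thm:alg} and formula \eqref{eq:growth}
transfer it to the generic algebra of type $\tau_1(B)$ and to the generic
operad of type $\tau_3(B)$.
\end{proof}

\end{document}
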